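\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ii{\mathrm i}
\def\jt{\Theta}
\def\la{\lambda}
\def\db{\partial_{\bar\lambda}}
\def\fz{\mathcal F}
\def\vz{\mathcal V}
\def\oz{\mathcal O}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\begin{document}

\title[Nijenhuis geometry without analyticity]
{Nijenhuis geometry without analyticity:\\ companion coordinates at singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(1,1)$ tensor field is called cyclic, or $\mathrm{gl}$-regular, if its minimal and characteristic polynomials agree at each point. We show that a $C^\infty$ cyclic tensor with vanishing Nijenhuis tensor has companion coordinates of both kinds around every point, no matter how its eigenvalues collide or leave the real axis. This solves a problem of Bolsinov, Konyaev and Matveev, who proved the real-analytic case. More generally, for tensors whose invariant factors have constant degrees, we find all strings of degrees for which the vanishing of the Nijenhuis tensor yields coordinates realizing the rational canonical form. The answers in the real-analytic and smooth categories differ, starting from dimension four.
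\end{abstract}

\maketitle

\section{Introduction}

At each point $x$ of an $n$-manifold $M$, a $(1,1)$ tensor field $\jt$ has its \emph{invariant factors} $\mu_1,\dots,\mu_m$. These are the nonconstant monic polynomials, each divisible by the next, such that $\jt_x$ is conjugate to the multiplication by $\la$ in $\bigoplus_i\R[\la]/(\mu_i)$. We say that $\jt$ has the \emph{Frobenius type} $d_1\dots d_m$ if $\deg\mu_i=d_i$ at all points. This allows the eigenvalues to vary, to collide, and to pass from real to nonreal values. Tensors of the one-term type $n$ are called \emph{cyclic}, or \emph{$\mathrm{gl}$-regular}. Cyclic matrices form a dense open set.

By \emph{companion coordinates} for a tensor $\jt$ of Frobenius type $d_1\dots d_m$ we mean local coordinates $x_{ij}$, where $1\le i\le m$ and $0\le j<d_i$, whose coordinate vector fields satisfy
\begin{equation}\label{cmp}
\partial_{ij}=\jt^j\partial_{i0},\qquad \mu_i(\jt)\,\partial_{i0}=0 .
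\end{equation}
In other words, the matrix of $\jt$ has the rational canonical form at every point. For cyclic $\jt$, these are also known as \emph{first} companion coordinates, while \emph{second} companion coordinates $y_0,\dots,y_{n-1}$ are characterized by
\begin{equation}\label{scd}
\jt^*dy_j=dy_{j+1}\quad\text{for }\,0\le j\le n-2 .
\end{equation}
We ask when the existence of such coordinates follows from the vanishing of the Nijenhuis tensor
\begin{equation}\label{nij}
N(v,w)=\jt[\jt v,w]+\jt[v,\jt w]-[\jt v,\jt w]-\jt^2[v,w].
\end{equation}

If $\jt$ is algebraically constant, so that the $\mu_i$ do not depend on $x$, the question is whether $\jt$ has constant components in some coordinates. The answer is yes for almost-complex structures, by the Newlander--Nirenberg theorem \cite{NN}, and for a single nilpotent Jordan block \cite[Sect.\,3]{Ko}. Derdzinski, Piccione and Terek \cite[Theorem C]{DPT} showed that, for nilpotent tensors with Jordan blocks of sizes $d_1\ge\dots\ge d_m$, it is yes precisely when
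\begin{equation}\label{csd}
d_1=\dots=d_{m-1}.
\end{equation}

Without algebraic constancy, the difficulty lies at the \emph{singular points}, where the pattern of Jordan blocks changes. Bolsinov, Konyaev and Matveev \cite[Theorem 1.1]{BKM3} proved that a \emph{real-analytic} cyclic tensor with $N=0$ has companion coordinates of both kinds around every point. See also the earlier work of Grifone and Mehdi \cite{GM} on conservation laws. The proof in \cite{BKM3} rests on the Cauchy--Kovalevskaya theorem. For smooth tensors, the conclusion has been known at algebraically generic (nonsingular) points \cite[Sect.\,1.3]{BKM4}, and at points where the coefficients of the characteristic polynomial have independent differentials \cite[Remark 1.1]{BKM3}. The general smooth case is posed as an open problem in \cite[Sect.\,1.3]{BKM4}, see especially the remark following Theorem 1.5 there, and in \cite[Sect.\,3]{BKM5}. Our main result settles it.

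\begin{mthm}\label{main}
A $C^\infty$ cyclic $(1,1)$ tensor with $N=0$ has, around every point, both first and second companion coordinates of class $C^\infty$.
\end{mthm}

Nothing is assumed here about the singular set, or the orders to which the eigenvalues meet. First companion coordinates amount to a regular symmetry, and second ones to a regular conservation law \cite[Theorems 1.2(4) and 1.3(2)]{BKM4}. The latter also produce, by an explicit formula, a metric geodesically compatible with $\jt$ \cite[Proposition 3.1]{BKM5}. Thus, with the terminology of those papers, we obtain smooth versions of the existence results \cite[Theorem 1.5(1)]{BKM4} and \cite[Theorem 1.2]{BKM5}.

\begin{mcor}
Near every point, a $C^\infty$ cyclic $(1,1)$ tensor with $N=0$ admits a regular symmetry, a regular conservation law, and a geodesically compatible pseudo-Riemannian metric.
\end{mcor}

For arbitrary Frobenius types, the criterion \eqref{csd} survives the removal of nilpotency and algebraic constancy, provided that the tensor is analytic or its spectrum is real.

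\begin{mthm}\label{anal}
For a weakly decreasing string $d_1\dots d_m$ of positive integers, the following three conditions are equivalent.
\begin{enumerate}
\item[(i)] The string satisfies \eqref{csd}.
\item[(ii)] Every real-analytic tensor of Frobenius type $d_1\dots d_m$ with $N=0$ has real-analytic companion coordinates around each point.
\item[(iii)] Every $C^\infty$ tensor of Frobenius type $d_1\dots d_m$ with $N=0$ and with only real eigenvalues has $C^\infty$ companion coordinates around each point.
\end{enumerate}
\end{mthm}

For unrestricted smooth tensors the list is much shorter.

\begin{mthm}\label{smth}
Let $d_1\ge\dots\ge d_m$ be positive integers with the sum $n$. In order that every $C^\infty$ tensor of Frobenius type $d_1\dots d_m$ with $N=0$ have $C^\infty$ companion coordinates around each point, it is necessary and sufficient that
\begin{equation}\label{lst}
(d_1,\dots,d_m)\,\text{ be one of }\,(n),\ \ (n-1,1),\ \ (1,\dots,1),\ \ (2,\dots,2,1).
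\end{equation}
\end{mthm}

The first type on which Theorems \ref{anal} and \ref{smth} disagree is $22$, that of complex structures in real dimension four. In Sect.\,\ref{nc} we exhibit a smooth tensor of this type, with $N=0$, which agrees to infinite order with a polynomial one along a hypersurface and is locally equivalent to it elsewhere, yet has no companion coordinates around the origin. Thus, Theorem \ref{main} is not an instance of a general principle for passing from analytic to smooth data.

The proofs take place on $M\times\C$, where the coordinates sought become first integrals of the image of $\jt-\la$, modulo the invariant factors. For real $\la$ such integrals come from ordinary differential equations, which suffices for Theorem \ref{anal}. For Theorem \ref{main}, we reduce the problem to a surface in $M$, transfer it to a closed double wedge in $\C^2$, and use a division theorem valid on arbitrary closed sets to turn it into an \emph{elliptic} system in one complex variable (Sect.\,\ref{dv}--\ref{td}).

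Several ingredients have earlier sources. The division theorem adapts Nirenberg's proof \cite{Ni} of the Malgrange preparation theorem. The family of discs in Sect.\,\ref{td} is of the kind introduced by Nijenhuis and Woolf \cite{NW}, and the map onto the wedge resembles the blow-down used by LeBrun and Mason \cite{LM}. The function $r$ of Sect.\,\ref{td} is a smooth substitute for the plane curve in \cite[Theorem 1.2]{BKM3}. Foliations depending on a spectral parameter are also familiar from the relation between Nijenhuis operators and Veronese webs \cite{KP}.

\section{Preliminaries}\label{pr}

Everything is of class $C^\infty$. Functions, vector fields and forms may be complex-valued. All arguments are local, and domains are shrunk without notice. We write $(\mu)$ for the ideal of smooth multiples of a function $\mu$. A \emph{unit} is a function without zeros. A function is \emph{flat} on a set if it vanishes there along with all its derivatives.

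Throughout, $\la=\sigma+\ii\tau$ is a complex variable. A \emph{polynomial} is a polynomial in $\la$ whose coefficients depend smoothly on the other variables. It is \emph{real} if so are the coefficients. We use three standard facts, all valid with parameters.
\begin{enumerate}
\item[(a)] By Borel's lemma, a function given on $\{\tau=0\}$ has an \emph{almost-analytic} extension $f$, that is, one with $\db f$ flat on $\{\tau=0\}$. An almost-analytic extension of $0$ is flat on $\{\tau=0\}$.
\item[(b)] The equation $\db u=f$ is locally solvable, by the Cauchy transform.
\item[(c)] If $f$ is flat on a submanifold $K$ and $|g|\ge c\,\mathrm{dist}(\,\cdot\,,K)^k$ with constants $c,k>0$, then $f=gh$ for some $h$ flat on $K$.
\end{enumerate}

\begin{lemma}\label{wei}
Let $\mu$ be a monic polynomial on $M\times\C$, let $p\in M$, and let $\Lambda$ be the set of roots of $\mu(p,\cdot)$. If $F$ is defined near $\{p\}\times\Lambda$ and $\db F\in(\mu)$, then $F=q\mu+G$ with a function $q$ and a polynomial $G$ of degree less than $\deg\mu$. A polynomial lying in $(\mu)$ near $\{p\}\times\Lambda$ is, near $p$, divisible by $\mu$ as a polynomial.
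\end{lemma}

\begin{proof}
By (b), we may subtract a multiple of $\mu$ from $F$ to make it holomorphic in $\la$. Then we take
\[
G(x,\la)=\frac1{2\pi\ii}\oint\frac{F(x,\zeta)}{\mu(x,\zeta)}\,\frac{\mu(x,\zeta)-\mu(x,\la)}{\zeta-\la}\,d\zeta,
\]
integrated over small circles around $\Lambda$. For the last claim, compare the orders of vanishing at the roots of $\mu(x,\cdot)$.
\end{proof}

Next, we need a Frobenius theorem modulo an ideal. Near a point $o$ of a manifold, consider a function $\mu$, a $1$-form $\gamma$ and a finitely generated module $\vz$ of vector fields, with
\begin{equation}\label{inv}
[\vz,\vz]\subseteq\vz,\qquad \vz\mu\subseteq(\mu),\qquad d\gamma(\vz,\vz)\subseteq(\mu).
\end{equation}
Call a function $u$ a \emph{solution} if $(du-\gamma)(\vz)\subseteq(\mu)$. Let $S$ be a submanifold through $o$, and let $Y_1,\dots,Y_l\in\vz$ be \emph{real} fields whose values at $o$ form a basis of a complement of $T_oS$. The elements of $\vz$ tangent to $S$ restrict to a module $\vz_S$ on $S$, generated by the projections, along the $Y_j$, of generators of $\vz$. Together with the restrictions of $\mu$ and $\gamma$, it satisfies \eqref{inv}, so that we may speak of solutions on $S$.

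\begin{lemma}\label{frb}
Every solution on $S$ extends to a solution near $o$. Two solutions which are congruent modulo $\mu$ on $S$ are congruent modulo $\mu$.
\end{lemma}

\begin{proof}
Spreading $S$ by the flows of $Y_1,\dots,Y_l$, one at a time, we reduce both claims to the case $l=1$. In suitable coordinates, $Y_1=\partial_s$ and $S=\{s=0\}$. As $\partial_s\mu\in(\mu)$, the function $\mu$ is a unit times the $s$-independent function $\mu_0=\mu|_{s=0}$. The second claim now follows by integration in $s$.

Extend a given solution $u$ on $S$ by requiring that $\partial_su=\gamma(\partial_s)$, and set $\eta=du-\gamma$. Choose generators $\partial_s,v_1,\dots,v_k$ of $\vz$ with $ds(v_i)=0$. Since $\eta(\partial_s)=0$, \eqref{inv} gives
\[
\partial_s[\eta(v_i)]=-d\gamma(\partial_s,v_i)+\eta([\partial_s,v_i])=\mu_0h_i+\textstyle\sum_jc_{ij}\,\eta(v_j)
\]
for some functions $h_i,c_{ij}$. On $S$ we have $\eta(v_i)=\mu_0f_i$. Hence $\eta(v_i)=\mu_0y_i$, where $\partial_sy_i=h_i+\sum_jc_{ij}y_j$ and $y_i=f_i$ on $S$.
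\end{proof}

\begin{remark}\label{prd}
The case $l=1$ only involves linear differential equations along the $s$-lines. It thus applies, without shrinking, to any product of $S$ and an interval on which the hypotheses hold. The whole proof is also valid in the holomorphic category, with holomorphic $Y_j$.
\end{remark}

The next lemma is classical, cf.\ \cite{NW}. We denote by $H^j$ the Sobolev spaces of the torus $\R^2/\mathbb Z^2$, and by $H^j_0$ their subspaces of functions with mean zero.

\begin{lemma}\label{ell}
Let $w$ be a complex variable.
\begin{enumerate}
\item[(i)] For any function $A$ near $0\in\C^3$, the equation $\db\phi=A(w,\la,\phi)$ has a solution $\phi(w,\la)$ near $0\in\C^2$.
\item[(ii)] Let $B(w)$ be a $k\times k$ matrix with $B(0)=0$. For any $\C^k$-valued $h(w)$, the system $\partial_{\bar w}g-B\,\partial_wg=h$ has a solution $g=(g_0,\dots,g_{k-1})$ near $0$. If $h=0$, one may require that $\partial_wg_0(0)\ne0$.
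\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be the complex coordinate of the torus, and $\rho(\zeta)$ a cutoff function equal to $1$ near $0$ and supported in $|\zeta|<1/2$. The operator $(u,c)\mapsto\partial_{\bar\zeta}u+c$ is an isomorphism $H_0^{j+1}\oplus\C\to H^j$.

For (i), the implicit function theorem solves $\partial_{\bar\zeta}u+c=\delta\rho A(w,\delta\zeta,u+c\bar\zeta)$ in $H_0^3\oplus\C$, smoothly in small $w$ and small real $\delta$. Composition with a smooth function acts smoothly on $H^j$ for $j\ge2$. By induction, $u$ depends smoothly on $w$ in every $H^j$. Fix $\delta>0$ and set $\phi(w,\delta\zeta)=u+c\bar\zeta$.

For (ii), $B_\delta=\rho B(\delta\zeta)$ tends to $0$ in $C^2$ as $\delta\to0$. For small $\delta$, the elliptic operator $(u,c)\mapsto\partial_{\bar\zeta}u-B_\delta\partial_\zeta u+c$ thus has a uniformly bounded inverse $H^2\to H_0^3\oplus\C^k$. Apply the inverse to $\delta\rho h(\delta\zeta)$, and set $g(\delta\zeta)=u+c\bar\zeta$. For the last clause, apply it to $B_\delta e$, where $e=(1,0,\dots,0)$, and set $g(\delta\zeta)=\zeta e+u+c\bar\zeta$, noting that $u$ is then $C^1$-small. Smoothness follows from elliptic regularity.
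\end{proof}

\section{Division along a closed set}\label{dv}

Let $K\subseteq\R^l\times\C$ be any closed set containing the origin. We denote by $\oz_K$ the ring of germs at the origin of functions $f(w,\la)$ such that $\db f$ is flat on $K$.

\begin{theorem}\label{div}
Let $r\in\oz_K$, and let $r(0,\sigma)$ have a zero of finite order $k\ge1$ at $\sigma=0$. Every $f\in\oz_K$ can be written as
\begin{equation}\label{fqr}
f=qr+\textstyle\sum_{j<k}R_j(w)\la^j+(\text{a function flat on }K),
\end{equation}
with smooth $q$ and $R_j$. If $f(0,\sigma)=O(\sigma^{k+1})$, then $q$ and all $R_j$ vanish at the origin.
\end{theorem}

For $K=\{\tau=0\}$, this is Malgrange's division theorem, and the following is Nirenberg's extension lemma \cite{Ni}. Given $a\in\C^k$, we set $P=P_a(\la)=\la^k+a_1\la^{k-1}+\dots+a_k$.

\begin{lemma}\label{ext}
For $f\in\oz_K$ there exists a germ $\tilde f(w,\la,a)$ at the origin such that $\tilde f-f$ is flat on $K\times\C^k$ and $\db\tilde f$ is flat on $\{P=0\}$.
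\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$, $P=1$ being trivial. Let $P'=\partial P/\partial\la$ and $a'=(a_1,\dots,a_{k-1})$. The inductive hypothesis, applied to $P'/k$, provides $g_0(w,\la,a')$ such that $g_0-f$ is flat on $K\times\C^{k-1}$, while $\db g_0$ is flat on $\{P'=0\}$. Hence $\db g_0$ is flat on the union $K'$ of these two sets. As $P'$ is a submersion into $\C$ or equals $1$, (c) allows us to define recursively smooth functions $g_1,g_2,\dots$, all flat on $K'$, by
\[
\overline{P'}\,g_{j+1}=\db g_j .
\]
With a cutoff function $\rho$ equal to $1$ near $0\in\C$, and $\varepsilon_j\to0$ fast enough, the series
\[
g(w,\la,a',\zeta)=g_0+\textstyle\sum_{j\ge1}\rho(\zeta/\varepsilon_j)\,(-\bar\zeta)^jg_j/j!
\]
converges in $C^\infty$ near the origin. Then $g-g_0$ is flat wherever $(w,\la)\in K$, and the Taylor series of $\db g+\overline{P'}\,\partial_{\bar\zeta}g$ along $\{\zeta=0\}$ vanishes. We set $\tilde f=g(w,\la,a',P)$.
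\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Since $P$ is a submersion, $\db\tilde f$ and $\db\tilde r$ lie in $(P)$, by (c). Lemma \ref{wei} gives
\[
\tilde f=Q_fP+R_f,\qquad \tilde r=Q_rP+R_r,
\]
where $R_f,R_r$ are polynomials of degree less than $k$ with coefficients depending on $(w,a)$. Put $w=0$ and $\la=\sigma$. The Taylor series of $\tilde r$ in $\sigma$ at $0$ is then that of $r(0,\sigma)$, for every $a$. Taking $a=0$, we get $R_r=0$ at $(w,a)=0$, and $Q_r(0)\ne0$. Differentiating at $a=0$ in any real direction $\dot a\in\C^k$, we obtain
\[
\dot R_r=-Q_r\,(\dot a_1\sigma^{k-1}+\dots+\dot a_k)+O(\sigma^k),
\]
so that $\dot R_r\ne0$ if $\dot a\ne0$. The implicit function theorem yields $a=a(w)$ with $a(0)=0$ and $R_r=0$. After this substitution, \eqref{fqr} holds with $q=Q_f/Q_r$. The final clause follows from the Taylor expansion of \eqref{fqr} in $\sigma$ at the origin.
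\end{proof}

\section{Vector fields with a complex parameter}\label{vf}

In this section we work near the origin of $\R^2\times\C$, with the coordinates $x,t,\la$, and
\begin{equation}\label{xta}
X=\partial_t-a\,\partial_x,\ \text{ where }a\text{ is holomorphic in }\la\text{ and real for real }\la .
\end{equation}
We assume that $\partial_\la a=1$ at the origin. Note that $X$ commutes with $\db$.

\begin{lemma}\label{slv}
Given a function $f$ holomorphic in $\la$, and a function $u_0(x)$, there exists $u$ such that $Xu=f$, $\,u(x,0,\sigma)=u_0(x)$, and $\db u$ is flat on $\{\tau=0\}$.
\end{lemma}

\begin{proof}
On $\{\tau=0\}$ the field $X$ is real, and we solve the Cauchy problem along its integral curves. If $\tilde u$ is an almost-analytic extension of the solution, $X\tilde u-f$ is flat on $\{\tau=0\}$, by (a). It therefore suffices to show that
\begin{equation}\label{flt}
\text{for }h\text{ flat on }\{\tau=0\},\text{ the equation }Xu=h\text{ has a solution flat there.}
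\end{equation}
With a cutoff function $0\le\rho(x,t)\le1$ of small support, replace $h$ by $\rho h$ and $a$ by $\rho a+(1-\rho)\la$. We may then view $(x,t)$ as a point of the torus, and $(\im a)/\tau\ge1/2$ for all small nonreal $\la$. For such $\la$, define $T_\la:H_0^{j+1}\oplus\C\to H^j$ by $T_\la(u,c)=Xu+c$.

Let $v=T_\la(u,c)$. As $\int u_t\bar u_x$ is real and $\int\bar u_x=0$,
\[
\im\int v\,\bar u_x=-\int(\im a)\,|u_x|^2 .
\]
Thus, $\|u_x\|_0\le2|\tau|^{-1}\|v\|_0$. Since $u_t+c=v+au_x$, and $u_t$ is orthogonal to constants, this gives the case $j=0$ of the estimate
\[
\|u\|_{j+1}+|c|\le C_j\,|\tau|^{-j-1}\|v\|_j .
\]
The general case follows by induction, if one applies the case $j=0$ to the derivatives of $u$. The estimate holds uniformly along the segment joining $a$ to the constant $\la$, for which the operator is inverted by Fourier series. By the method of continuity, $T_\la$ is invertible.

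The inverse depends smoothly on nonreal $\la$. From $\partial(T^{-1})=-T^{-1}(\partial T)T^{-1}$, each of its derivatives in $\sigma,\tau$ is bounded by a power of $1/|\tau|$. Consequently, all derivatives of $(u,c)=T_\la^{-1}h$ are $O(|\tau|^j)$ for every $j$. Now $u+ct$, extended by zero to $\{\tau=0\}$, proves \eqref{flt} near the origin.
\end{proof}

Let $Z$ be a solution provided by Lemma \ref{slv} for $f=0$ and $u_0=x$. It is real on $\{\tau=0\}$, and so
\[
Z=y+\ii\tau s
\]
with real functions $y,s$. On $\{\tau=0\}$, the relation $\db Z=0$ gives $s=\partial_\sigma Z$. Hence, at the origin, $y=s=\partial_xs=0$ and $\partial_xy=1$, while $\partial_ts=\partial_\sigma(a\,\partial_xZ)=1$. Thus, $y,s,\la$ are local coordinates. As $XZ=0$, the field $X$ is a unit times $\partial_s-\ii\tau\partial_y$. (On $\R^2\times\C$, the symbol $\db$ will still refer to the coordinates $x,t,\la$.)

For small $\varepsilon>0$, the map $\Phi=(Z,\la)$ sends the set where $|s|\le\varepsilon$ and $y,\la$ are small onto a neighborhood of $0$ in the closed double wedge
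\[
W=\{(z,\la)\in\C^2:|\im z|\le\varepsilon\,|\im\la|\}.
\]
Since $W$ is the closure of its interior,
\begin{equation}\label{fat}
\text{a function vanishing on }W\text{ is flat on }W.
\end{equation}

\begin{lemma}\label{dsc}
Let $Xu=0$. For every sufficiently small $\varepsilon$, there exists a function $\hat u$ near $0\in\C^2$ such that $u=\hat u\circ\Phi$ where $|s|\le\varepsilon$ and $y,\la$ are small, and $\partial_{\bar z}\hat u=0$ on $W$. If $u$ is flat on $\{\tau=0\}$, we may choose $\hat u$ with the same property.
\end{lemma}

\begin{proof}
We use the coordinates $y,s,\la$. For any function $H$ on $\C^2$,
\begin{equation}\label{chn}
(\partial_s-\ii\tau\partial_y)(H\circ\Phi)=-2\ii\tau\,(\partial_{\bar z}H)\circ\Phi .
\end{equation}
Let $H(z,\la)$ be an extension of $u(y,0,\la)$ which is almost-analytic in $z$, and set $v=u-H\circ\Phi$. Then $v=0$ on $\{s=0\}$ and, by \eqref{chn}, $(\partial_s-\ii\tau\partial_y)v$ is flat on $\{\tau=0\}$. The Taylor coefficients $v_j$ of $v$ with respect to $\tau$ thus vanish at $s=0$ and satisfy $\partial_sv_j=\ii\,\partial_yv_{j-1}$, where $v_{-1}=0$. Hence $v$ is flat on $\{\tau=0\}$. (If $u$ itself is flat there, we use $H=0$ instead.)

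Let $\rho=1$ on $[-\varepsilon,\varepsilon]$, with support in $(-2\varepsilon,2\varepsilon)$. We set
\[
\hat u(z,\la)=H(z,\la)+\rho(\tau^{-1}\im z)\,v(\re z,\,\tau^{-1}\im z,\,\la).
\]
The last term, extended by zero, is smooth and flat on $\{\tau=0\}$, since each differentiation only costs a power of $\tau$. Clearly $\hat u\circ\Phi=u$ for $|s|\le\varepsilon$. By \eqref{chn} and continuity, $\partial_{\bar z}\hat u=0$ on $W$.
\end{proof}

\section{The two-dimensional problem}\label{td}

The following is the main analytic step.

\begin{prop}\label{two}
Near a point $o=(0,0,\la_0)$ of $\R^2\times\C$, let $X$ be as in \eqref{xta}, with $a(0,0,\la)=\la$. Let $\chi$ be a monic polynomial such that $\chi(o)=0$ and $X\chi\in(\chi)$. For every $f$ holomorphic in $\la$, there exists a function $F$ near $o$ with
\begin{equation}\label{xff}
XF-f\in(\chi),\qquad \db F\in(\chi).
\end{equation}
If $f=0$, one may require that $\partial_xF(o)=1$.
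\end{prop}

\begin{proof}
If $\la_0\notin\R$, the commuting fields $X,\db$ span the antiholomorphic tangent bundle of a complex structure \cite{NN}. The Dolbeault lemma then solves $XF=f$, $\db F=0$, and the last clause is satisfied by a suitable holomorphic coordinate. Now let $\la_0\in\R$. Translating $\la$, we place ourselves in the situation of Sect.\,\ref{vf}. Let $k$ be the order of the zero of $\chi(0,0,\la)$ at $\la=0$.

\smallskip
\emph{Step 1: passing to the wedge.} We have $X\chi=c\chi$, where $c$ is holomorphic in $\la$, being so on the dense set $\{\chi\ne0\}$. Lemma \ref{slv} yields $u,F_0$ with $Xu=c$ and $XF_0=f$. The four left-hand sides below are annihilated by $X$. By Lemma \ref{dsc}, for one sufficiently small $\varepsilon$,
\begin{equation}\label{fou}
\db Z=b\circ\Phi,\quad e^{-u}\chi=r_0\circ\Phi,\quad \db u=\ell\circ\Phi,\quad \db F_0=h\circ\Phi,
\end{equation}
where $\partial_{\bar z}$ annihilates $b,r_0,\ell,h$ on $W$, and $b$ is flat on $\{\tau=0\}$.

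\smallskip
\emph{Step 2: new coordinates in $\C^2$.} By (c), $b=\la^{k+1}b'$ with a smooth $b'$. Using Lemma \ref{ell}(i), we solve $\db\phi=b'(w+\la^{k+1}\phi,\la)$. Then
\begin{equation}\label{psi}
\psi(w,\la)=w+\la^{k+1}\phi(w,\la)\quad\text{satisfies}\quad\psi_{\bar\la}=b(\psi,\la).
\end{equation}
The equation $z=\psi(w,\la)$ defines smooth coordinates $w,\la$ near $0\in\C^2$. Let $E$ be the field $\partial/\partial\bar\la$ of these new coordinates, and let
\[
D=\partial_{\bar w}-\beta\,\partial_w,\qquad \beta=\psi_{\bar w}/\psi_w=O(|\la|^{k+1}).
\]
In the old coordinates, $D$ is a unit times $\partial_{\bar z}$, and $E=\db+b\,\partial_z+\overline{\psi_\la}\,\partial_{\bar z}$. By the chain rule and \eqref{fou}, for any function $H$ on $\C^2$,
\begin{equation}\label{xhp}
X(H\circ\Phi)\ \text{ and }\ \db(H\circ\Phi)-(EH)\circ\Phi\ \text{ are multiples of }\,(DH)\circ\Phi .
\end{equation}
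Since $b_{\bar z}=0$ on $W$, differentiating \eqref{psi} we get $E\psi_w=b_z\psi_w$ and $E\psi_{\bar w}=b_z\psi_{\bar w}$ on $W$. Therefore
\begin{equation}\label{ebt}
E\beta=0\quad\text{and}\quad[E,D]=0\quad\text{on }W.
\end{equation}

\smallskip
\emph{Step 3: division.} We form the ring $\oz_W$ of Sect.\,\ref{dv} in the coordinates $w,\la$. By \eqref{fat}, it consists of the functions annihilated by $E$ on $W$. Thus, $\beta\in\oz_W$.

By \eqref{fou} and \eqref{xhp}, $Er_0=-\ell r_0$ on $W$. Using (b), choose $\ell'$ and $H_0$ with $E\ell'=\ell$ and $EH_0=h$. Then $r=e^{\ell'}r_0$ lies in $\oz_W$, and $r\circ\Phi$ is a unit times $\chi$. Also, $DH_0\in\oz_W$, as \eqref{ebt} gives $EDH_0=Dh=0$ on $W$.

Since $\Phi$ sends the point $(x,t,\la)=(0,0,\sigma)$ to $(z,\la)=(0,\sigma)$, the restriction of $r$ to the curve $z=0$, $\la=\sigma$ has a zero of order $k$. As $\psi(0,\sigma)=O(\sigma^{k+1})$, the same is true on the curve $w=0$, $\la=\sigma$. Theorem \ref{div} now shows that, on $W$ and modulo smooth multiples of $r$,
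\[
\beta\la^j\equiv\textstyle\sum_{i<k}B_{ij}(w)\la^i\quad(0\le j<k),\qquad DH_0\equiv\sum_{i<k}h_i(w)\la^i,
\]
where $B_{ij}(0)=0$, because $\beta=O(|\la|^{k+1})$.

\smallskip
\emph{Step 4: the elliptic system.} By Lemma \ref{ell}(ii), there exist functions $g_i(w)$, $0\le i<k$, with
\[
\partial_{\bar w}g_i-\textstyle\sum_jB_{ij}\,\partial_wg_j=h_i .
\]
For $H=\sum_jg_j(w)\la^j-H_0$ we have $EH=-h$, while $DH$ agrees on $W$ with a smooth multiple of $r$. As $\Phi$ maps a full neighborhood of the origin into $W$, it follows that $(DH)\circ\Phi\in(\chi)$. By \eqref{fou} and \eqref{xhp}, $F=F_0+H\circ\Phi$ satisfies \eqref{xff}.

If $f=0$, we take $F_0,h,H_0,h_i$ to be zero, and $\partial_wg_0(0)\ne0$. Then $F(x,0,0)=g_0(x)$, and $\partial_{\bar w}g_0(0)=0$ since $B(0)=0$. Hence $\partial_xF(o)\ne0$, and we multiply $F$ by a constant.
\end{proof}

\section{The image of $\jt-\la$}\label{im}

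Let $\jt$ have $N=0$ and a Frobenius type satisfying \eqref{csd}. We fix $p\in M$, and set $\chi=\det(\la-\jt)$. The minimal polynomial $\mu_1$ has constant degree, and hence smooth coefficients. As $\mu_1=\dots=\mu_{m-1}$ and $\chi=\mu_1^{m-1}\mu_m$, all $\mu_i$ are smooth.

Extend generators of the cyclic summands of $T_pM$ to real vector fields $\xi_1,\dots,\xi_m$, choosing $\xi_m$ to be a section of $\operatorname{Ker}\mu_m(\jt)$, which has the constant dimension $md_m$. Then $\mu_i(\jt)\xi_i=0$, and the fields $\jt^j\xi_i$, $0\le j<d_i$, form a frame near $p$.

We call a vector field on $M\times\C$ \emph{horizontal} if it is tangent to the factor $M$. From now on, $d$ is the exterior derivative along $M$, with $\la$ treated as a parameter. The polynomial fields
\[
\xi_i\quad\text{and}\quad X_{ij}=(\jt-\la)\jt^j\xi_i\qquad(0\le j\le d_i-2)
\]
form a horizontal frame, related to the previous one by a unipotent polynomial matrix. The $\xi_i$-component in this frame is the polynomial $1$-form $\omega_i$ with $\omega_i(\jt^j\xi_k)=\delta_{ik}\la^j$ for $j<d_k$.

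Let $\fz$ be the module of all fields $(\jt-\la)v$, with $v$ horizontal. We use the same symbol for its restriction to $M\times\R$. Since $\omega_k((\jt-\la)\jt^{d_i-1}\xi_i)=-\delta_{ik}\mu_i$,
\begin{equation}\label{gen}
\begin{array}{l}
\fz\text{ is generated by all }X_{ij}\text{ and }\mu_i\xi_i,\text{ and so it consists of}\\
\text{the horizontal fields }e\text{ with }\omega_i(e)\in(\mu_i)\text{ for every }i.
\end{array}
\end{equation}
Furthermore,
\begin{equation}\label{fff}
[\fz,\fz]\subseteq\fz,\qquad \fz\mu_i\subseteq(\mu_i)\quad\text{for }\,i=1,\dots,m .
\end{equation}
In fact, $A=\jt-\la$ has $N=0$ for every $\la$, which gives the first inclusion. Written as $\pounds_{Av}A=A\,\pounds_vA$, multiplied by the adjugate of $A$ and traced, the same condition yields the well-known identity $(Av)\chi=\chi\,v(\operatorname{tr}\jt)$, cf.\ \cite{BKM1}. Thus, $\fz\chi\subseteq(\chi)$. For $e\in\fz$, the field $(e\mu_1)\xi_1=[e,\mu_1\xi_1]-\mu_1[e,\xi_1]$ lies in $\fz$, so that $e\mu_1\in(\mu_1)$ by \eqref{gen}. Logarithmic differentiation of $\chi=\mu_1^{m-1}\mu_m$ on the dense set $\{\chi\ne0\}$ now gives $e\mu_m\in(\mu_m)$.

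\begin{lemma}\label{crt}
Suppose that, for every $i$ and every root $\la_0$ of $\mu_i(p,\cdot)$, there exists a function $Z_i$ near $(p,\la_0)$ in $M\times\C$ such that
\begin{equation}\label{zzi}
\fz Z_i\subseteq(\mu_i),\qquad\db Z_i\in(\mu_i),\qquad \xi_kZ_i=\delta_{ik}\text{ at }(p,\la_0)\text{ for }k\le i .
\end{equation}
Then, for each $i$, a single real polynomial $G_i=\sum_{j<d_i}x_{ij}\la^j$ with $G_i(p,\cdot)=0$ satisfies \eqref{zzi} at all these roots, and the $x_{ij}$ are companion coordinates around $p$.
\end{lemma}

\begin{proof}
Subtracting polynomials with constant coefficients, we may assume that $Z_i(p,\la_0+\sigma)=O(\sigma^{n+1})$ for real $\sigma$. Lemma \ref{wei} gives $Z_i=q_i\mu_i+G_i$ near all the roots at once. Then $G_i(p,\cdot)$ is divisible by $\mu_i(p,\cdot)$, and hence zero, which implies that $q_i(p,\la_0)=0$. Together with \eqref{fff}, this shows that $G_i$ satisfies \eqref{zzi}. By Lemma \ref{wei},
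\begin{equation}\label{dgi}
dG_i((\jt-\la)v)\text{ is divisible by }\mu_i\text{ for every vector field }v\text{ on }M .
\end{equation}
These properties persist when we replace the coefficients of $G_i$ by their real parts.

According to \eqref{dgi}, at each point $x$ near $p$ the map
\[
(dG_1,\dots,dG_m):T_xM\to\textstyle\bigoplus_i\R[\la]/(\mu_i(x,\cdot))
\]
intertwines $\jt$ with the multiplication by $\la$. It is surjective at $p$. Otherwise, its complexified cokernel would have a quotient $\C[\la]/(\la-\la_0)$, and the covectors $dG_i(p,\la_0)$, for those $i$ with $\mu_i(p,\la_0)=0$, would be linearly dependent, contrary to \eqref{zzi}. Thus, the $x_{ij}$ are coordinates. As $\partial_{ij}$ corresponds to $\la^j$ in the $i$th summand, \eqref{cmp} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pa}

We may assume that $n\ge2$. Here $m=1$ and $\mu_1=\chi$, and we write $\xi,\omega,X_j$ for $\xi_1,\omega_1,X_{1j}$.

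\begin{lemma}\label{dol}
Let $\gamma$ be a polynomial $1$-form along $M$ with $d\gamma(X_i,X_j)\in(\chi)$ for all $i,j$. Near any zero $(p,\la_0)$ of $\chi$, there exists a function $u$ with $X_ju-\gamma(X_j)\in(\chi)$ for all $j$, and $\db u\in(\chi)$. If $\gamma=0$, one may require that $\xi u=1$ at $(p,\la_0)$.
\end{lemma}

\begin{proof}
Let $\vz$ be generated by $\fz$ and $\db$. As $\gamma$, $\chi$ and the generators of $\fz$ are polynomial, \eqref{gen} and \eqref{fff} give \eqref{inv} on $M\times\C$, with $\mu=\chi$.

Choose a surface $\Sigma$ in $M$ with coordinates $x,t$ centered at $p$, such that $\partial_x=\xi$ and $\partial_t=\jt\xi$ at $p$. The fields
\[
(\jt-\la)(\jt-\bar\la)\jt^j\xi,\qquad 0\le j\le n-3,
\]
are \emph{real}, lie in $\vz$, and form at $(p,\la_0)$ a basis of a complement of the tangent space of $S=\Sigma\times\C$. By \eqref{gen}, $\vz_S$ is generated by $\db$, $\chi\partial_x$ and $X=\partial_t-a\,\partial_x$, where $a=\omega(\partial_t)/\omega(\partial_x)$. This $a$ is holomorphic in $\la$, real for real $\la$, and equal to $\la$ over $p$. Also, $X\chi\in(\chi)$. Proposition \ref{two}, with $f=\gamma(X)$, provides a solution on $S$, and Lemma \ref{frb} extends it.
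\end{proof}

Lemma \ref{dol} for $\gamma=0$, combined with Lemma \ref{crt}, yields first companion coordinates.

To obtain second ones, consider the $1$-form $\Omega=\omega/\chi$, which is rational in $\la$. By \eqref{gen} and \eqref{fff}, both
\[
d\Omega(X_i,X_j)=-\omega([X_i,X_j])/\chi\quad\text{and}\quad
\chi\,d\Omega(X_j,\xi)=-(X_j\chi)/\chi-\omega([X_j,\xi])
\]
are real polynomials. Define a real polynomial $1$-form $\gamma$ by $\gamma(\xi)=0$ and $\gamma(X_j)=\chi\,d\Omega(X_j,\xi)$. Then
\[
d\Omega=\gamma\wedge\Omega+\eta
\]
with a polynomial $2$-form $\eta$. Applying $d$, we get $d\gamma\wedge\Omega=\gamma\wedge\eta-d\eta$. Evaluated on $X_i,X_j,\xi$, this shows that $d\gamma(X_i,X_j)\in(\chi)$.

We apply Lemma \ref{dol} at all roots of $\chi(p,\cdot)$, pass to the remainder in Lemma \ref{wei}, and take the real parts of its coefficients. The result is a real polynomial $u$ such that each $X_ju-\gamma(X_j)$ is divisible by $\chi$. Therefore
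\[
d(e^{-u}\Omega)=e^{-u}\,[(\gamma-du)\wedge\Omega+\eta]
\]
is an entire function of $\la$. Integrating over a large circle centered at $0$, we thus obtain \emph{closed} real $1$-forms on a neighborhood of $p$:
\[
\alpha_k=\frac1{2\pi\ii}\oint\la^ke^{-u}\,\Omega\,d\la,\qquad k\ge0 .
\]
By \eqref{gen}, $(\jt-\la)^*\Omega$ is polynomial, so that $\jt^*\alpha_k=\alpha_{k+1}$.

Finally, suppose that $\sum_{k<n}c_k\alpha_k=0$ at $p$, and set $c(\la)=\sum_kc_k\la^k$. Evaluating on $\jt^j\xi$, we see that $\oint\la^jc\,e^{-u}\chi^{-1}d\la=0$ for $j<n$, and hence for all $j\ge0$. Thus, $c\,e^{-u}/\chi$ has no poles, and $c=0$. Consequently, primitives $y_0,\dots,y_{n-1}$ of $\alpha_0,\dots,\alpha_{n-1}$ are coordinates satisfying \eqref{scd}. This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{anal}}\label{pc}

If \eqref{csd} fails, \cite[Proposition 8.1]{DPT} provides a left-invariant nilpotent tensor $\jt$ on a Lie group, with Jordan blocks of sizes $d_1,\dots,d_m$ and $N=0$, for which the kernel of some power of $\jt$ is nonintegrable. This $\jt$ is real-analytic and has real eigenvalues. It has no companion coordinates, as they would make its components constant. Hence either of (ii), (iii) implies (i).

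Now assume \eqref{csd}. In the notation of Sect.\,\ref{im}, let $\la_0$ be a \emph{real} root of $\chi(p,\cdot)$. Choose an $m$-dimensional submanifold $\Sigma$ of $M$ tangent at $p$ to $\xi_1,\dots,\xi_m$. We use Lemma \ref{frb} on $M\times\R$, with $S=\Sigma\times\R$, $\vz=\fz$, $\gamma=0$, and the real fields $X_{ij}$ in the role of the $Y_j$. By \eqref{gen}, $\fz_S$ is generated by the fields $\mu_k\hat\xi_k$, where $\hat\xi_k$ is the projection of $\xi_k$ to $TS$ along the $X_{ij}$. Every $\mu_k$ is divisible by $\mu_m$, while $\mu_k=\mu_i$ if $i,k<m$. Thus, Lemma \ref{frb} for $\mu=\mu_i$ shows that
\begin{equation}\label{rea}
\begin{array}{l}
\text{any function }Z_i\text{ on }S,\text{ with }\hat\xi_mZ_i=0\text{ in the case }i<m,\text{ extends}\\
\text{to a neighborhood of }(p,\la_0)\text{ in }M\times\R\text{ so that }\fz Z_i\subseteq(\mu_i).
\end{array}
\end{equation}
Straightening the single real field $\hat\xi_m$, we find real functions $Z_1,\dots,Z_m$ of this kind with $\xi_kZ_i=\delta_{ik}$ at $(p,\la_0)$.

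If $\jt$ has only real eigenvalues, then $|\mu_i|\ge|\tau|^{d_i}$. By (c), every function flat on $\{\tau=0\}$ lies in $(\mu_i)$. Due to (a), almost-analytic extensions of the $Z_i$ satisfy \eqref{zzi}, and Lemma \ref{crt} gives (iii).

If $\jt$ is real-analytic, we carry out the construction of the $Z_i$ on a complexification of $M$, with $\C$ instead of $\R$, at every root $\la_0\in\C$. See Remark \ref{prd}. The resulting $Z_i$ are holomorphic and satisfy \eqref{zzi}. Their remainders, given by the integral in the proof of Lemma \ref{wei}, have analytic coefficients. This proves (ii).\qed

\section{Proof of Theorem \ref{smth}: the necessity of \eqref{lst}}\label{nc}

\begin{prop}\label{cex}
For every $l\ge2$ there exists a smooth tensor $\jt$ near $0\in\R^{2l}$, of Frobenius type $2\dots2$, nilpotent at $0$ and having $N=0$, with the following property. If $C$ is any constant invertible $(1,1)$ tensor on $\R^k$, $k\ge0$, then $\jt\oplus C$ has no companion coordinates around the origin.
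\end{prop}

\begin{proof}
In the coordinates $x_1,y_1,\dots,x_l,y_l$, define $\jt_0$ by
\[
\jt_0\,\partial_{x_j}=\partial_{y_j},\qquad\jt_0\,\partial_{y_j}=x_1\partial_{x_j}+y_1\partial_{y_j}.
\]
All its invariant factors equal $\mu=\la^2-y_1\la-x_1$. Let $\Delta=y_1^2+4x_1$. On $U=\{\Delta<0\}$, let $\kappa$ be the root of $\mu$ with $\im\kappa>0$, and set $z_j=x_j+\kappa y_j$. Then $\kappa,z_2,\dots,z_l$ are complex coordinates on $U$. The forms $\theta_j=dx_j+\kappa\,dy_j$ satisfy $\jt_0^*\theta_j=\kappa\theta_j$, while $(2\kappa-y_1)\,d\kappa=\theta_1$ and $dz_j=\theta_j+y_j\,d\kappa$. In these coordinates, $\jt_0$ is thus the multiplication by the holomorphic function $\kappa$. Any such tensor has $N=0$, as one sees by evaluating \eqref{nij} on the complex coordinate fields and their conjugates. Being polynomial, $\jt_0$ has $N=0$ everywhere.

Let $\varphi$ be an almost-analytic extension to $\C$ of the function $x\mapsto x+\ii e^{-1/x^2}$. It is a diffeomorphism near $0$, and
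\begin{equation}\label{gam}
\text{the curve }\Gamma=\varphi(\R)\text{ is not real-analytic at }0 .
\end{equation}
We set $\jt=\jt_0$ outside $U$. On $U$, near the origin, we let $\jt$ be the multiplication by $\kappa$ relative to the \emph{new} complex coordinates $\kappa,\zeta,z_3,\dots,z_l$, where $\zeta=\varphi(z_2)$.

In the coordinates $\kappa,z_2,\dots,z_l$, the components of $\jt-\jt_0$ are smooth functions of $(\kappa,z_2)$ near $0\in\C^2$, flat on $\{\im z_2=0\}$. For $|y_2|\le1$ we have $|\im z_2|\le\im\kappa=|\Delta|^{1/2}/2$. All derivatives of these coordinates with respect to $x_j,y_j$, as well as those of the inverse Jacobian matrix, are bounded by powers of $1/|\Delta|$. Hence $\jt$ is smooth, and $\jt-\jt_0$ is flat on $\{\Delta=0\}$. Clearly, $\jt$ has the same invariant factors as $\jt_0$, and $N=0$.

Suppose that $\jt\oplus C$ has companion coordinates $x_{ij}$ around the origin, and let $G_i=\sum_jx_{ij}\la^j$. By \eqref{cmp}, the $\la$-eigenspace of $(\jt\oplus C)^*$ at any point is spanned by those $dG_i$ for which $\mu_i$ vanishes at $\la$. Here $\mu_1,\dots,\mu_l$ are divisible by $\mu$, and the other $\mu_i$ are nonzero at the origin for $\la=0$. At the origin, $dx_2$ lies in the $0$-eigenspace. Thus, one of $G_1,\dots,G_l$, which we call $G$, has $\partial G/\partial x_2\ne0$ at the origin for $\la=0$.

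On $U$, the differential of $F=G(\,\cdot\,,\kappa)$ is $dG+(\partial_\la G)\,d\kappa$, and lies in the $\kappa$-eigenspace. Setting all variables other than $x_1,y_1,x_2,y_2$ equal to zero, we obtain a bounded holomorphic function $F(\kappa,\zeta)$. Note that
\[
x_1=-|\kappa|^2,\qquad y_1=2\re\kappa,\qquad y_2=\im z_2/\im\kappa .
\]
Consequently, there exist $\delta>0$ and a closed disc $V$ centered at $0$, cut by $\Gamma$ into two Jordan domains, with the following two properties.
\begin{enumerate}
\item[(1)] $F$ is holomorphic near the set given by $|\kappa-\ii\delta|\le\delta/2$, $\zeta\in V$.
\item[(2)] For $\zeta=\varphi(x)\in\Gamma\cap V$, so that $x_2=x$ and $y_2=0$, the function $F(\cdot,\zeta)$ is holomorphic and uniformly bounded on the half-disc $|\kappa|<4\delta$, $\im\kappa>0$. It extends continuously, with \emph{real} values, to the diameter.
\end{enumerate}
In (2), Schwarz reflection extends $F(\cdot,\zeta)$ to the disc $|\kappa|<4\delta$. Write $F=\sum_jc_j(\zeta)(\kappa-\ii\delta)^j$. The $c_j$ are holomorphic near $V$ and, for a constant $A$, Cauchy's estimates give
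\[
|c_j|\le A\,(\delta/2)^{-j}\ \text{ on }V,\qquad|c_j|\le A\,(3\delta)^{-j}\ \text{ on }\Gamma\cap V .
\]
In either Jordan domain, the harmonic measure of $\Gamma\cap V$ tends to $1$ as $\zeta\to0$. By the two-constants theorem, $|c_j|\le A\,(2\delta)^{-j}$ on a neighborhood of $0$ independent of $j$. Hence $f(\zeta)=\sum_jc_j(\zeta)(-\ii\delta)^j$ is holomorphic near $0$.

By (2), $f(\varphi(x))$ is the value of $G$ for $\la=0$ at the point $x$ of the $x_2$-axis. It is real, with a nonzero derivative at $x=0$. Thus, $f'(0)\ne0$ and $\Gamma=f^{-1}(\R)$ near $0$, which contradicts \eqref{gam}.
\end{proof}

We can now prove the necessity of \eqref{lst}. Condition \eqref{csd} is necessary by Theorem \ref{anal}. A string satisfying \eqref{csd}, but not \eqref{lst}, has either $m\ge2$ and $d_m\ge2$, or else $m\ge3$, $d_1\ge3$ and $d_m=1$. In the first case, let $l=m$, and let $C$ be unipotent with Jordan blocks of sizes $d_i-2$, zeros being omitted. In the second case, let $l=m-1$, and let $C$ be unipotent with blocks of sizes $d_1-2,\dots,d_{m-1}-2,1$. Near the origin, the tensor $\jt\oplus C$ of Proposition \ref{cex} has the Frobenius type $d_1\dots d_m$ and $N=0$, but no companion coordinates.

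\section{Proof of Theorem \ref{smth}: the sufficiency of \eqref{lst}}\label{sc}

The type $(n)$ is covered by Theorem \ref{main}. For $(1,\dots,1)$ and $(2,\dots,2,1)$, the minimal polynomial has degree at most two and a real root, so that Theorem \ref{anal} applies. There remains the type $(n-1,1)$. In the notation of Sect.\,\ref{im},
\[
\mu_2=\la-\kappa,\qquad\mu_1=\mu_2\nu,
\]
with a real function $\kappa$ and a polynomial $\nu$. We verify the hypothesis of Lemma \ref{crt}. Let $o=(p,\kappa(p))$.

Take the real function $Z_2$ near $o$ in $M\times\R$ constructed in Sect.\,\ref{pc}. Subtracting a function of $\sigma$, we may assume that $Z_2(p,\cdot)=0$. The function $z(x)=Z_2(x,\kappa(x))$ on $M$ differs from $Z_2$ by $q\mu_2$, with $q(o)=0$. By \eqref{fff}, $\fz z\subseteq(\mu_2)$, that is, $\jt^*dz=\kappa\,dz$. Also, $\xi_1z=0$ and $\xi_2z=1$ at $p$. Thus, $z$ satisfies \eqref{zzi} for $i=2$.

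The hypersurface $M_0=\{z=0\}$ is $\jt$-invariant and tangent to $\xi_1$ at $p$. Near $p$, the restriction of $\jt$ to $M_0$ is therefore cyclic, with $N=0$ and the characteristic polynomial $\mu_1$. Its module $\fz_0$, defined as in Sect.\,\ref{im}, equals $\fz_{M_0\times\C}$, since $dz((\jt-\la)v)=-\mu_2\,dz(v)$. Lemmas \ref{dol} and \ref{crt} give a real polynomial $G$ on $M_0\times\C$ with $\fz_0G\subseteq(\mu_1)$ and $G(p,\cdot)=0$, such that $\xi_1G=1$ at all zeros of $\mu_1$ over $p$.

Use the flow of $\xi_2$ to identify $M$, locally, with the product of $M_0$ and an interval, so that $\xi_2=\partial_s$. Extend $G$ to be independent of $s$. By \eqref{gen}, $\partial_s\in\fz$ wherever $\mu_2\ne0$. The proof of Lemma \ref{frb} and Remark \ref{prd} show that
\begin{equation}\label{off}
\fz G\subseteq(\mu_1),\quad\text{and }\mu_1\text{ is a unit times }\mu_1|_{s=0},
\end{equation}
both near $(p,\la_0)$ for each root $\la_0\ne\kappa(p)$, and on the part $\{\tau\ne0\}$ of a product neighborhood of $o$. At the roots $\la_0\ne\kappa(p)$ we may thus take $Z_1=G$. It remains to find $Z_1$ near $o$.

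With $\Sigma,S$ as in Sect.\,\ref{pc}, the hypersurface $S_0=(\Sigma\cap M_0)\times\R$ of $S$ is transverse to $\hat\xi_2$. By \eqref{rea}, there exists $Z$ near $o$ in $M\times\R$ with $\fz Z\subseteq(\mu_1)$ and $Z=G$ on $S_0$. The second claim of Lemma \ref{frb}, applied to $\fz_0$ and $S_0$, gives $Z-G\in(\mu_1)$ on $M_0\times\R$. Subtracting a multiple of $\mu_1$ from $Z$, we may assume that $Z=G$ on $M_0\times\R$. As $\mu_2\partial_s\in\fz$, we have $\partial_sZ=\nu h$ for some function $h$.

Extend $h$ to $M\times\C$ so that $\db h$ is flat on
\[
K=\{\tau=0\}\cup\{\mu_1=0\}.
\]
To do this, apply Lemma \ref{ext}, centered at $o$, to an almost-analytic extension of $h$ and the set $\{\tau=0\}$, and then substitute for $P_a$ the monic factor of $\mu_1$ formed by the roots close to $\kappa(p)$. Set
\[
F=G+\int_0^s\nu h\,ds .
\]
By \eqref{off}, $K$ is a union of $s$-lines, so that $\db F$ is flat on $K$. On $\{\tau=0\}$ we have $F=Z$. On $\{\tau\ne0\}$, \eqref{off} gives $F-G\in(\mu_1)$. Hence the inclusion $\fz F\subseteq(\mu_1)$ holds on each of these two sets separately.

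By Theorem \ref{div}, $F=q\mu_1+R$ up to a function flat on $K$, where $R$ is a polynomial and, as $F(p,\cdot)=0$, one has $q(o)=0$. Thus, $\xi_1R=\xi_1G=1$ at $o$. Let $e$ be one of the polynomial generators of $\fz$, and $(x,\la_1)$ a zero of $\mu_1$ near $o$. Whether or not $\la_1$ is real, the last paragraph and \eqref{fff} show that $(eR)(x,\la_1+\sigma)$ vanishes at $\sigma=0$ at least to the same order as $\mu_1(x,\la_1+\sigma)$. The polynomial $eR$ is therefore divisible by the monic factor mentioned above, and $\fz R\subseteq(\mu_1)$ near $o$. Consequently, $Z_1=R$ satisfies \eqref{zzi}, and Lemma \ref{crt} completes the proof.\qed

\end{document}
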